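\documentclass[a4paper,10pt]{amsart}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsthm,amssymb,mathtools,mathrsfs}
\usepackage[margin=3.2cm]{geometry}
\usepackage[hidelinks]{hyperref}

\allowdisplaybreaks

\newcommand{\Id}{\mathrm{Id}}
\newcommand{\Hs}{\mathscr{H}}
\newcommand{\Ks}{\mathscr{K}}
\newcommand{\Bd}{\mathcal{B}}
\newcommand{\Cat}{\mathcal{C}}
\newcommand{\Jd}{\mathcal{J}}
\newcommand{\Td}{\mathcal{T}}
\newcommand{\nn}{\mathfrak{n}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\glue}[1]{\mathbin{\square_{#1}}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Pol}{Pol}
\DeclareMathOperator{\Tr}{Tr}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{goursat}{Goursat's Lemma}
\newtheorem*{firstmain}{First main result}
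\newtheorem*{secondmain}{Second main result}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{examples}[theorem]{Examples}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{step}{Step}
\newtheorem*{notation}{Notation}

\title[A Goursat lemma for locally compact quantum groups]{A Goursat lemma for locally compact quantum groups\\ and limit cycles of renormalization flows}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Le-Nestour, P\'erez-Garc\'ia and Ruiz-de-Alarc\'on proved a Goursat lemma for idempotent states on a tensor product of two finite-dimensional $C^*$-Hopf algebras, and used it to describe the convergent renormalization trajectories of certain one-dimensional mixed states. We remove finite dimensionality from the lemma and convergence from its application. For two arbitrary locally compact quantum groups, the integrable coideals of the product correspond bijectively to the choice of a normal pair of coideals in each factor and an anti-isomorphism between the two quotients, which are compact quantum groups. This includes all coideals of a product of compact quantum groups. The coideal comes from an idempotent state exactly when the data in each factor do and the quotients are of Kac type. As an application, every renormalization trajectory, for any on-site noise, approaches a periodic orbit exponentially fast. We classify these orbits and determine their possible periods, all of which divide the dimension of the $C^*$-Hopf algebra.
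\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

Renormalization turns the passage to large distances into a dynamical system \cite{Wilson}. To understand it one has to know its fixed points, and also what happens to the trajectories that do not approach a fixed point. There are few settings in which both questions can be answered exactly.

Matrix product density operators provide one such setting. Their renormalization fixed points appear as boundary states of two-dimensional topologically ordered models \cite{CPSV}, and many of them are built from $C^*$-Hopf algebras or weak versions thereof \cite{RGMP}; exact flows were considered in Ref.~\cite{Kato}. Recently, Le-Nestour, P\'erez-Garc\'ia and Ruiz-de-Alarc\'on \cite{LPR} perturbed the fixed point of a finite-dimensional $C^*$-Hopf algebra $A$ by on-site noise, and showed that coarse-graining then amounts to taking convolution powers of a state on $A\otimes A^{\mathrm{op}}$. If the powers converge, the limit is an idempotent state. On a group, idempotent states are the Haar measures of compact subgroups \cite{KI}, so in that case the limits are classified by a classical result \cite{Goursat}.

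\begin{goursat}
To give a subgroup of $G_1\times G_2$ is to give a subquotient of $G_1$, a subquotient of $G_2$, and an isomorphism between them.
\end{goursat}

On a quantum group, idempotent states need not come from quantum subgroups \cite{Pal,FS}. Nevertheless, Theorem~6.1 of Ref.~\cite{LPR} extends Goursat's Lemma to idempotent states on a tensor product of two finite-dimensional $C^*$-Hopf algebras. Its proof rests on an integral lying inside the algebra and on the trace property of the Haar measure. Neither is available for general quantum groups.

In this paper we work with arbitrary locally compact quantum groups in the sense of Kustermans and Vaes \cite{KV1,KV2}. The role of compact subgroups is played there by the integrable coideals, and the idempotent states correspond to those integrable coideals that are invariant under the scaling group \cite{SS,KK}. We classify both.

\begin{firstmain}[Theorems~\ref{thm:Goursat} and~\ref{thm:idem}]
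The integrable coideals of a product of two locally compact quantum groups are in bijection with the following data: a normal pair of integrable coideals in each factor, and an anti-isomorphism between the compact quantum groups that are the quotients of these pairs. The idempotent states correspond to the data in which the four coideals come from idempotent states and the quotients are of Kac type.
\end{firstmain}

No amenability, unimodularity or regularity is assumed. For compact quantum groups the result covers every coideal, and for duals of discrete groups it is Goursat's Lemma for arbitrary groups. The Kac condition is automatic in finite dimensions. In general, every compact quantum group occurs as the quotient for some coideal, but only those of Kac type occur for idempotent states. Integrability cannot be dropped, even if non-compact quotients are allowed (Example~\ref{ex:sharp}).

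Our method differs from that of Ref.~\cite{LPR}. We study the operators that intertwine, relative to the coideal, a representation of the first factor with a representation of the second. They generate the coideal and identify two tensor categories, one attached to each factor. Integrability forces these categories to have conjugates, and Woronowicz's Tannaka--Krein theorem \cite{Wor} then produces the quotients. Relative intertwiners are familiar from the duality theory of compact quantum homogeneous spaces \cite{DY}. Our normality condition is a relative version of the one that singles out compact quantum subgroups in Refs.~\cite{Tomatsu,Salmi,KK}. The diagonal, which is the basic example, was studied in Refs.~\cite{KS1,FLS}, and the role of the Kac condition for it was found by Franz, Lee and Skalski \cite{FLS}. A related problem in finite index, on intermediate subfactors of tensor products, was studied by Xu \cite{Xu}.

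We then return to renormalization. Applying the first main result with an auxiliary compact abelian group as second factor describes the convolution powers of any state. A second application, to $A\otimes A^{\mathrm{op}}$, removes the convergence hypothesis from Proposition~4.2 and Theorem~6.3 of Ref.~\cite{LPR}. As in that paper, weak Hopf algebras are not treated.

\begin{secondmain}[Theorem~\ref{thm:cycles}]
For a finite-dimensional $C^*$-Hopf algebra $A$ and any on-site noise, the renormalization trajectory approaches a limit cycle exponentially fast. The limit cycles are classified by a fixed point together with an automorphism of one of the coideals in its Goursat datum. The possible periods are exactly the orders of the cyclic quotients of normal pairs in $A$, and they divide $\dim A$.
\end{secondmain}

Section~\ref{sec:prelim} collects the known results that we use. Section~\ref{sec:normal} introduces normal pairs and constructs their quotients. Section~\ref{sec:Goursat} proves the Goursat lemma, first for coideals and then for idempotent states. Section~\ref{sec:flows} treats the renormalization trajectories.

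\section{Preliminaries}
\label{sec:prelim}

\subsection{Algebraic framework}

We refer to Refs.~\cite{KV1,KV2,Kus} for locally compact quantum groups and to Ref.~\cite{NT} for compact ones.

\begin{notation}
Tensor products are those of Hilbert spaces or of von Neumann algebras, and we use leg numbering. We write $[\mathcal{X}]$ for the $\sigma$-weakly closed linear span of $\mathcal{X}$. A vector $\xi\in\Ks$ is also regarded as an operator $\CC\to\Ks$. If $B$ is a von Neumann algebra, the \emph{entries} of $X\in\Bd(\Ks,\Ks')\otimes B$ are the elements
\[
X_{\eta,\xi}\coloneqq(\eta^*\otimes1)X(\xi\otimes1)\in B .
\]
Maps on $B$ are applied entrywise, so $f(X)\coloneqq(\Id\otimes f)(X)$, and an operator $T\in\Bd(\Ks,\Ks')$ is identified with $T\otimes1$. We will use several times that
\begin{equation}\label{eq:nondeg}
\{\omega(X)\zeta:\omega\in B_*,\ \zeta\in\Ks\}\text{ is total in }\Ks'\text{ if $X$ is unitary}.
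\end{equation}
Indeed, a vector $\eta$ orthogonal to this set satisfies $(\eta^*\otimes1)X=0$.
\end{notation}

\begin{definition}
A \emph{locally compact quantum group} is a von Neumann algebra $A$ with a coassociative normal unital $*$-homomorphism $\Delta:A\to A\otimes A$ that admits a left invariant and a right invariant normal semifinite faithful weight. It is \emph{compact} if these weights are finite.
\end{definition}

We denote the right Haar weight by $h$, normalized to be a state in the compact case. We put $\nn\coloneqq\{x\in A:h(x^*x)<\infty\}$, write $\Lambda:\nn\to\Hs$ for the GNS map, and regard $A$ as acting on $\Hs$. The modular group of $h$ is $\sigma$, the scaling group is $\tau$, and the antipode is $S$. The \emph{left translations} are the maps $\ell_\omega\coloneqq(\omega\otimes\Id)\circ\Delta$ with $\omega\in A_*$. The following facts are standard:
\begin{gather}
(\Id\otimes h\otimes\Id)\big((\Id\otimes\Delta)(X)\big)=(\Id\otimes h)(X)\otimes1\quad\text{for }0\le X\in B\otimes A,\label{eq:inv}\\
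\Delta(x)=1\otimes x\ \Longrightarrow\ x\in\CC1,\label{eq:erg}\\
\Delta\circ\tau_t=(\tau_t\otimes\tau_t)\circ\Delta,\qquad\Delta\circ\sigma_t=(\sigma_t\otimes\tau_{-t})\circ\Delta.\label{eq:mod}
\end{gather}
The first identity holds in the extended positive cone.

If $X\in A\otimes B$ and $(h\otimes\Id)(X^*X)$ is bounded, there is a unique column $(\Lambda\otimes\Id)(X)\in\Bd(\CC,\Hs)\otimes B$ whose slice by each $\omega\in B_*$ is $\Lambda((\Id\otimes\omega)(X))$. A vector $\eta\in\Hs$ is \emph{right bounded} if $\Lambda(x)\mapsto x\eta$ extends to a bounded operator $r_\eta$. Such vectors are dense, $r_\eta$ lies in the commutant $A'$, and slicing gives
\begin{equation}\label{eq:rb}
r_\eta\,(\Lambda\otimes\Id)(X)=X(\eta\otimes1).
\end{equation}

A \emph{representation} is a unitary $U\in\Bd(\Hs_U)\otimes A$ with $\Delta(U)=U_{12}U_{13}$. We write $\one$ for the trivial representation, $U\times V\coloneqq U_{13}V_{23}$ for the tensor product, and $\Hom(U,V)$ for the intertwiners. The \emph{regular representation} $W$ acts on $\Hs$ and satisfies
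\begin{equation}\label{eq:W}
W(\Lambda(x)\otimes1)=(\Lambda\otimes\Id)(\Delta(x))\quad(x\in\nn),\qquad\Delta(x)=W(x\otimes1)W^*\quad(x\in A).
\end{equation}
The second identity gives $W_{23}U_{12}=U_{12}U_{13}W_{23}$, and hence
\begin{equation}\label{eq:Fell}
(\eta^*\otimes1)U\in\Hom(U\times W,W)\quad\text{for all }\eta\in\Hs_U.
\end{equation}

The product $A_1\otimes A_2$ of two locally compact quantum groups has right Haar weight $h_1\otimes h_2$, and its modular and scaling groups are the tensor products of those of the factors. We regard $A_1$ and $A_2$ as commuting subalgebras of it. Their representations are then representations of the product, and $W=W_1\times W_2$.

Every representation of a compact quantum group $Q$ is a direct sum of finite-dimensional irreducible ones. Their entries span a dense Hopf $*$-algebra $\Pol(Q)$ with counit $\varepsilon$, on which $S^2=\tau_{-i}$. For a representation $u$, the operator $h_Q(u)$ is the projection onto the invariant vectors. We say that $Q$ is of \emph{Kac type} if $\tau$ is trivial. Finite-dimensional $C^*$-Hopf algebras are of Kac type.

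\begin{theorem}[Woronowicz \cite{Wor}; see {\cite[Theorem~2.3.2]{NT}}]\label{thm:TK}
\leavevmode
\begin{enumerate}
\item[(i)] Let $\Cat$ be an essentially small $C^*$-tensor category of finite-dimensional Hilbert spaces $\Hs_X$ and operators between them, with unit $\one$ on $\CC$, direct sums and subobjects. Assume that each irreducible $X$ has a \emph{conjugate}: there are $Y$, $\xi\in\Cat(\one,X\otimes Y)$ and $\bar\xi\in\Cat(\one,Y\otimes X)$ with
\[
(\xi^*\otimes1)(1\otimes\bar\xi)=1_X,\qquad(\bar\xi^*\otimes1)(1\otimes\xi)=1_Y.
\]
Then there are a compact quantum group $Q$ and representations $u_X$ on $\Hs_X$, including all irreducible ones up to equivalence, with $u_{X\otimes Y}=u_X\times u_Y$ and $\Hom(u_X,u_Y)=\Cat(X,Y)$.
\item[(ii)] Let $(u_X)$ and $(u'_X)$ be families of finite-dimensional representations of compact quantum groups $Q$ and $Q'$ on the same Hilbert spaces, each including all irreducible ones up to equivalence. Assume that they have the same intertwiners, and that for all $X,Y$ there is $Z$ with $u_Z=u_X\times u_Y$ and $u'_Z=u'_X\times u'_Y$. Then there is a unique isomorphism $\theta:Q\to Q'$ with $\theta(u_X)=u'_X$ for all $X$.
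\end{enumerate}
\end{theorem}

\subsection{Coideals and idempotent states}

\begin{definition}
A \emph{coideal} of $A$ is a unital von Neumann subalgebra $N$ with $\Delta(N)\subseteq A\otimes N$, that is, one invariant under left translations. It is \emph{integrable} if $N\cap\nn$ is $\sigma$-weakly dense in $N$.
\end{definition}

All coideals of a compact quantum group are integrable. So is any coideal containing an integrable one, since $N\cap\nn$ is a left ideal of $N$. Every coideal satisfies the weak Podle\'s condition \cite[Corollary~2.7]{KS2}:
\begin{equation}\label{eq:Podles}
N=[\ell_\omega(x):\omega\in A_*,\ x\in N].
\end{equation}

By a \emph{state} of the quantum group $A$ we mean a state on its universal $C^*$-algebra \cite{Kus}. In the compact case this is the same as a state on $\Pol(A)$. States are multiplied by convolution, written $\star$. Every representation $U$ lifts to the universal algebra, so a state $\mu$ defines a contraction $\mu(U)$ on $\Hs_U$. The map $\mu\mapsto\mu(U)$ is multiplicative, and it is injective for $U=W$. The state also defines a normal map $E_\mu$ on $A$, the extension of $(\Id\otimes\mu)\circ\Delta$, and $E_\mu(U)=U\mu(U)$. A state $\phi$ is \emph{idempotent} if $\phi\star\phi=\phi$. In that case $E_\phi$ is a conditional expectation, and we denote its range by $N_\phi$.

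\begin{theorem}[Kasprzak--Khosravi \cite{KK}]\label{thm:KK}
The map $\phi\mapsto N_\phi$ is a bijection from the idempotent states onto the $\tau$-invariant integrable coideals.
\end{theorem}

\begin{definition}
For a coideal $N$ and representations $U,V$, let
\[
\Hom_N(U,V)\coloneqq\{T\in\Bd(\Hs_U,\Hs_V):VTU^*\text{ has entries in }N\}.
\]
We put $\End_N(U)\coloneqq\Hom_N(U,U)$, and we let $p_U^N$ be the projection onto
\[
\Hs_U^N\coloneqq\Hom_N(\one,U)=\{\xi\in\Hs_U:U_{\eta,\xi}\in N\text{ for all }\eta\}.
\]
\end{definition}

For $N=L^\infty(G/H)\subseteq L^\infty(G)$, these are the $H$-intertwiners and the $H$-invariant vectors.

\begin{lemma}\label{lem:basic}
Let $N$ be a coideal of $A$.
\begin{enumerate}
\item[(i)] The spaces $\Hom_N(U,V)$ are $\sigma$-weakly closed, contain $\Hom(U,V)$, and are stable under composition, adjoints and polar decomposition. If $T\in\Hom_N(U,U')$, then $T\otimes1\in\Hom_N(U\times V,U'\times V)$.
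\item[(ii)] If $N$ is integrable, then $\Lambda(N\cap\nn)\subseteq\Hs_W^N$ and $N=[W_{\eta,\xi}:\eta\in\Hs,\ \xi\in\Hs_W^N]$.
\item[(iii)] $\sigma_t(N)=\tau_{-t}(N)$ for all $t\in\mathbb{R}$.
\item[(iv)] If $N=N_\phi$, then $p_U^N=\phi(U)$.
\item[(v)] If $A=A_1\otimes A_2$, then $N$ is invariant under all maps $\ell_\omega\otimes\Id$ and $\Id\otimes\ell_\omega$.
\end{enumerate}
\end{lemma}

\noindent The short proofs are given in Appendix~\ref{app}.

\subsection{Renormalization trajectories}
\label{subsec:traj}

We recall what we need from Ref.~\cite[Sections~2.3 and~3]{LPR}. Let $A$ be a $C^*$-Hopf algebra of finite dimension $D$, with basis $(e_i)$ and dual basis $(e^i)$. Let $\iota\in A$ be its Haar integral, so that $x\iota=\varepsilon(x)\iota$ and $\varepsilon(\iota)=1$. Fix faithful $*$-representations $\Phi$ and $\Psi$ of the algebras $A$ and $A^*$. Let $\Phi_b$ be $\Phi$ multiplied by the central weight for which $\Tr\circ\,\Phi_b=h$. The tensor $M=\sum_i\Psi(e^i)\otimes\Phi_b(e_i)$ generates a renormalization fixed point. Applying a quantum channel at every site and coarse-graining $n$ sites into one produces a tensor $M_n$.

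Call a state $\mu$ on $A\otimes A^{\mathrm{op}}$ \emph{admissible} if $\mu(x\otimes1)=h(x)$ for all $x\in A$. For a functional $\nu$ on $A\otimes A^{\mathrm{op}}$, put, in Sweedler's notation,
\[
M[\nu]\coloneqq D\sum_i\nu\big(e_i\otimes S(\iota_{(1)})\big)\,\Psi(e^i)\otimes\Phi_b(\iota_{(2)}).
\]
This map is linear and injective. By Ref.~\cite[Propositions~3.2, 3.3, 3.5 and~3.6]{LPR}, each channel determines an admissible state $\mu$ such that
\begin{equation}\label{eq:Mn}
M_n=M[\mu^{\star n}]\quad\text{for all }n\ge2,
\end{equation}
and each admissible state arises from a channel. The fixed points of the flow are the tensors $M[\phi]$ with $\phi$ admissible and idempotent.

\section{Normal pairs and their algebraic structure}
\label{sec:normal}

This section supplies the notion of subquotient needed for Goursat's Lemma. Throughout, $K\subseteq L$ are integrable coideals of a locally compact quantum group $A$.

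\begin{definition}\label{def:normal}
The pair $(K,L)$ is \emph{normal} if $W(p_W^L\otimes k)W^*$ has entries in $K$ for every $k\in K$. A \emph{quotient} of $(K,L)$ is a compact quantum group $Q$ together with an injective normal unital $*$-homomorphism $\beta:L\to L\otimes Q$ such that
\begin{gather}
(\beta\otimes\Id)\circ\beta=(\Id\otimes\Delta_Q)\circ\beta,\qquad(\Delta\otimes\Id)\circ\beta=(\Id\otimes\beta)\circ\Delta,\label{eq:quot1}\\
K=\{x\in L:\beta(x)=x\otimes1\},\qquad Q=[(\omega\otimes\Id)(\beta(x)):\omega\in A_*,\ x\in L].\label{eq:quot2}
\end{gather}
\end{definition}

Thus $Q$ acts faithfully on $L$, commutes with left translations, and has fixed-point algebra $K$. For $L=A$, normality of the pair is normality of the coideal $K$ in the sense of Ref.~\cite{KK}.

\begin{examples}\label{ex:groups}
(i) Let $H_0\subseteq H$ be compact subgroups of a locally compact group $G$, and let $K=L^\infty(G/H)$ and $L=L^\infty(G/H_0)$. Then $W(p_W^L\otimes k)W^*$ is the function whose value at $g$ is $k(g)$ times the averaging projection of $gH_0g^{-1}$. So the pair is normal if and only if $H_0$ is normal in $H$, and then $L^\infty(H/H_0)$ is a quotient.

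(ii) Let $H_0\subseteq H$ be subgroups of a discrete group $G$, and let $K\subseteq L\subseteq A$ be the three group von Neumann algebras. Normality says that $gKg^{-1}\subseteq K$ for $g\in H$. The group von Neumann algebra of $H/H_0$ is then a quotient, with $\beta(g)=g\otimes gH_0$.
\end{examples}

\subsection{From quotients to representations}

A quotient acts on the $L$-invariant vectors of every representation of $A$.

\begin{lemma}\label{lem:u}
Let $(Q,\beta)$ be a quotient of $(K,L)$. For every representation $U$ of $A$ there is a unique representation $u_U$ of $Q$ on $\Hs_U^L$, which we extend by zero to $\Hs_U$, such that
\begin{equation}\label{eq:u}
\beta(Up_U^L)=U_{12}(u_U)_{13}.
\end{equation}
These representations have the following properties.
\begin{enumerate}
\item[(i)] $\Hom(u_U,u_V)=\{T\in\Hom_K(U,V):T=p_V^LTp_U^L\}$.
\item[(ii)] $u_{U\times V}$ restricts to $u_U\times u_V$ on $\Hs_U^L\otimes\Hs_V^L$.
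\item[(iii)] Let $(U,\xi)$ run over a family with $\xi\in\Hs_U^L$, and let $\eta$ run over $\Hs_U$. If $L=[U_{\eta,\xi}]$, then $Q=[(u_U)_{\eta,\xi}]$. In particular, $u_W$ contains every irreducible representation of $Q$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $p\coloneqq p_U^L$ and $Y\coloneqq U_{12}^*\,\beta(Up)$. The second identity in \eqref{eq:quot1} gives
\[
(\Id\otimes\Delta\otimes\Id)(Y)=U_{13}^*U_{12}^*\,U_{12}\,\beta(Up)_{134}=Y_{134}.
\]
By \eqref{eq:erg}, applied to slices, $Y=u_{13}$ for some $u\in\Bd(\Hs_U)\otimes Q$. Clearly $u^*u=p$. Since $U\mu(u)$ has entries in $L$ for all $\mu\in Q_*$, we also have $u=pu$. The first identity in \eqref{eq:quot1} now gives $\Delta_Q(u)=u_{12}u_{13}$. For $e\coloneqq uu^*$ it follows that
\[
\Delta_Q(e)=u_{12}e_{13}u_{12}^*\le e_{12}.
\]
The two sides have the same image under the faithful map $\Id\otimes h_Q\otimes h_Q$, so they are equal. Conjugating by $u_{12}^*$ yields $e=p$. Hence $u_U\coloneqq u$ is unitary on $\Hs_U^L$.

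If $T=p_V^LTp_U^L$, then $VTU^*$ has entries in $L$ and
\[
\beta(VTU^*)=V_{12}(u_VTu_U^*)_{13}U_{12}^*.
\]
So its entries are fixed by $\beta$ if and only if $u_VTu_U^*=T$, which is (i). Property (ii) holds because $\beta$ is multiplicative. For (iii), note that $(\omega\otimes\Id)(\beta(U_{\eta,\xi}))=(u_U)_{\omega(U)^*\eta,\xi}$ and use \eqref{eq:quot2}. The last assertion follows from Lemma~\ref{lem:basic}(ii) and the orthogonality relations.
\end{proof}

\subsection{From normal pairs to compact quantum groups}

For a representation $U$, let
\[
\Jd_U\coloneqq\{a\in p_U^L\Bd(\Hs_U)p_U^L:U(a\otimes k)U^*\text{ has entries in $K$ for all }k\in K\}.
\]
Normality means that $p_W^L\in\Jd_W$. Condition (ii) below is the one that we will verify in Section~\ref{sec:Goursat}.

\begin{theorem}\label{thm:normal}
For integrable coideals $K\subseteq L$ the following are equivalent:
\begin{enumerate}
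\item[(i)] $(K,L)$ is normal;
\item[(ii)] $L=[U_{\eta,a\xi}:U\text{ a representation},\ a\in\Jd_U,\ \eta,\xi\in\Hs_U]$;
\item[(iii)] $(K,L)$ has a quotient.
\end{enumerate}
For any two quotients $(Q,\beta)$ and $(Q',\beta')$ there is a unique isomorphism $\theta:Q\to Q'$ with $\beta'=(\Id\otimes\theta)\circ\beta$.
\end{theorem}

\begin{proof}
\setcounter{step}{0}
That (i) implies (ii) follows from Lemma~\ref{lem:basic}(ii). If (iii) holds and $k\in K$, then by \eqref{eq:u},
\[
\beta\big(W(p_W^L\otimes k)W^*\big)=W_{12}(u_W)_{13}(1\otimes k\otimes1)(u_W)_{13}^*W_{12}^*=W(p_W^L\otimes k)W^*\otimes1,
\]
which gives (i). We now assume (ii) and construct a quotient.

\begin{step}
We first define a tensor category. The space $\Jd_U$ is a $\sigma$-weakly closed self-adjoint subspace of $\End_K(U)$. Any $T,T'\in\Hom_K(U,V)\subseteq\Hom_L(U,V)$ map $\Hs_U^L$ into $\Hs_V^L$, and
\[
V(TaT'^*\otimes k)V^*=(VTU^*)\,U(a\otimes k)U^*\,(VT'U^*)^*.
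\]
Thus $T\Jd_UT'^*\subseteq\Jd_V$. In particular, $\Jd_U$ is an ideal of the von Neumann algebra $\End_K(U)$. Let $z_U$ be its unit. Then
\begin{equation}\label{eq:z}
\Hom_K(U,V)\,z_U\Hs_U\subseteq z_V\Hs_V,\qquad\Hs_V^K\subseteq z_V\Hs_V,
\end{equation}
where the second inclusion is the case $U=\one$ of the first.

If $a\in\Jd_U$ and an operator $X$ has entries in $K$, then so does $U_{13}(a\otimes X)U_{13}^*$. Taking $X=V(b\otimes k)V^*$ and $X=V'TV^*$, respectively, we obtain
\begin{equation}\label{eq:tens}
a\otimes b\in\Jd_{U\times V},\qquad a\otimes T\in\Hom_K(U\times V,U\times V')
\end{equation}
for all $b\in\Jd_V$ and $T\in\Hom_K(V,V')$.

Let $\Cat$ have as objects the pairs $X=(U,p)$ with $p\in\Jd_U$ a projection. Put $\Hs_X\coloneqq p\Hs_U$ and
\[
\Cat\big((U,p),(V,q)\big)\coloneqq q\Hom_K(U,V)p,\qquad(U,p)\otimes(V,q)\coloneqq(U\times V,p\otimes q).
\]
If $T,T'$ are morphisms and $T$ has source $(U,p)$, then $T\otimes T'=(T\otimes1)(p\otimes T')$ is a morphism, by Lemma~\ref{lem:basic}(i) and \eqref{eq:tens}. So $\Cat$ is a $C^*$-tensor category of Hilbert spaces with direct sums and subobjects.

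Consider the object $R\coloneqq(W,z_W)$. By \eqref{eq:Fell}, \eqref{eq:z} and \eqref{eq:tens}, for every object $X=(U,p)$ and $\eta\in\Hs_U$ there is a morphism
\begin{equation}\label{eq:mult}
X\otimes R\to R,\qquad\xi\otimes\zeta\mapsto U_{\eta,\xi}\zeta.
\end{equation}
Hence $L$ leaves $\Hs_R$ invariant, by (ii). Moreover, $\Hs_R$ contains $\Lambda(K\cap\nn)$, by Lemma~\ref{lem:basic}(ii) and \eqref{eq:z}. Since $K\cap\nn$ is dense in $K$,
\begin{equation}\label{eq:faithful}
x\in A,\quad x\Lambda(K\cap\nn)=0\ \Longrightarrow\ x=0.
\end{equation}
So $L$ acts faithfully on $\Hs_R$.
\end{step}

\begin{step}
We show that every object is a direct sum of finite-dimensional irreducible objects, and that these have conjugates. For $\xi\in\Cat(\one,X\otimes Y)$, let $j_\xi:\Hs_X\to\Hs_Y$ be the antilinear Hilbert--Schmidt operator $\zeta\mapsto(\zeta^*\otimes1)\xi$. If also $\xi'\in\Cat(\one,Y\otimes Z)$, then
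\begin{equation}\label{eq:jj}
j_{\xi'}j_\xi=(\xi^*\otimes1)(1\otimes\xi')\in\Cat(X,Z).
\end{equation}

We claim that, for every object $X=(U,p)$, the operators $j_\xi$ with $\xi\in\Cat(\one,X\otimes R)$ have trivial common kernel. For $\eta\in\Hs_U$ and $k\in K\cap\nn$, put
\[
\xi\coloneqq(p\otimes1)U^*(\eta\otimes\Lambda(k)).
\]
This vector lies in $\Hom_K(\one,U\times W)$, by \eqref{eq:Fell} and Lemma~\ref{lem:basic}(i),(ii). For $\zeta\in\Hs_X$ we have $(\zeta^*\otimes1)\xi=(U_{\eta,\zeta})^*\Lambda(k)\in\Hs_R$, so $\xi\in\Cat(\one,X\otimes R)$. If $j_\xi\zeta=0$ for all $\eta$ and $k$, then all $U_{\eta,\zeta}$ vanish by \eqref{eq:faithful}, and so $\zeta=0$. This proves the claim.

Let $X$ be a non-zero object. Applying the claim to $X$ and then to $R$, we find a non-zero morphism $T=j_{\xi'}j_\xi:X\to R$. It is a compact operator, so a spectral projection of $T^*T$ defines a non-zero finite-dimensional subobject of $X$. By Zorn's lemma, $X$ is an orthogonal direct sum of finite-dimensional irreducible objects. The morphism $T$ also shows that each irreducible object embeds in $R$. Hence the finite-dimensional objects form an essentially small category.

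Now let $X$ be irreducible. Decomposing $R$, we find an irreducible $Y$ and a non-zero $\xi\in\Cat(\one,X\otimes Y)$. By the claim for $Y$, there is $\xi'\in\Cat(\one,Y\otimes R)$ with $T\coloneqq j_{\xi'}j_\xi\neq0$. After rescaling $\xi'$, we have $T^*T=1$. Put $\bar\xi\coloneqq(1\otimes T^*)\xi'\in\Cat(\one,Y\otimes X)$. Then $j_{\bar\xi}j_\xi=T^*T=1_X$. Consequently $j_\xi j_{\bar\xi}$ is a non-zero idempotent in $\Cat(Y,Y)=\CC$, so it equals $1_Y$. By \eqref{eq:jj}, these are the two conjugate equations.
\end{step}

\begin{step}
Theorem~\ref{thm:TK}(i) provides a compact quantum group $Q$ and representations $u_X$ for the finite-dimensional objects. We extend $X\mapsto u_X$ to all objects by direct sums. Since the morphism spaces are $\sigma$-weakly closed, we still have $\Hom(u_X,u_Y)=\Cat(X,Y)$ and $u_{X\otimes Y}=u_X\times u_Y$. Regard $L$ as acting on $\Hs_R$, and define
\[
\beta(x)\coloneqq u_R(x\otimes1)u_R^*.
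\]
The morphisms \eqref{eq:mult} intertwine $u_X\times u_R$ with $u_R$. This says that
\begin{equation}\label{eq:betaX}
\beta(Up)=(Up)_{12}(u_X)_{13}\quad\text{for every object }X=(U,p).
\end{equation}
By (ii), the entries of the operators $Up$ span a dense subspace of $L$. So \eqref{eq:betaX} implies $\beta(L)\subseteq L\otimes Q$ and both identities in \eqref{eq:quot1}. Together with \eqref{eq:nondeg}, it shows that the closed span of the slices of $\beta(L)$ contains the entries of all $u_X$, and therefore equals $Q$.

It remains to identify the fixed points. The vectors in $\Hs_W^K=\Cat(\one,R)$ are invariant under $u_R$, so $\beta$ fixes $K$ by Lemma~\ref{lem:basic}(ii). Conversely, the normal map $E\coloneqq(\Id\otimes h_Q)\circ\beta$ satisfies $E(Up)=U\,h_Q(u_X)$. Here $h_Q(u_X)$ projects onto $\Cat(\one,X)\subseteq\Hs_U^K$, so $E(L)\subseteq K$. Since $E$ is the identity on fixed points, they all lie in $K$. This proves (iii).
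\end{step}

\begin{step}
Finally, let $(Q,\beta)$ be any quotient. For a finite-dimensional object $X=(U,p)$, let $u_X$ be the restriction to $\Hs_X$ of the representation $u_U$ of Lemma~\ref{lem:u}. By that lemma and (i), this family respects tensor products, has intertwiner spaces $\Cat(X,Y)$, and includes all irreducible representations. The category $\Cat$ depends only on $(K,L)$. Given a second quotient, Theorem~\ref{thm:TK}(ii) therefore yields an isomorphism $\theta$ with $\theta(u_W)=u'_W$. By \eqref{eq:u} and Lemma~\ref{lem:basic}(ii), this means that $\beta'=(\Id\otimes\theta)\circ\beta$. Uniqueness of $\theta$ follows from \eqref{eq:quot2}.
\end{step}
\noindent All assertions of Theorem~\ref{thm:normal} are now proved.
\end{proof}

\section{A quantum Goursat lemma}
\label{sec:Goursat}

\subsection{Integrable coideals of a product}

Let $A_1$ and $A_2$ be locally compact quantum groups. By Theorem~\ref{thm:normal}, we may speak of \emph{the} quotient of a normal pair.

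\begin{definition}
A \emph{Goursat datum} is a quintuple $(K_1,L_1,K_2,L_2,\theta)$, where $(K_i,L_i)$ is a normal pair of integrable coideals of $A_i$, with quotient $(Q_i,\beta_i)$, and $\theta:Q_1\to Q_2$ is a $*$-isomorphism that reverses the comultiplication. Define normal $*$-homomorphisms $b_1,b_2:L_1\otimes L_2\to L_1\otimes L_2\otimes Q_2$ by
\[
b_1(x\otimes y)\coloneqq\big((\Id\otimes\theta)(\beta_1(x))\big)_{13}\,(1\otimes y\otimes1),\qquad b_2(x\otimes y)\coloneqq x\otimes\beta_2(y),
\]
and put
\[
L_1\glue{\theta}L_2\coloneqq\{x\in L_1\otimes L_2:b_1(x)=b_2(x)\}.
\]
\end{definition}

Composing $\theta$ with the unitary antipode of $Q_2$ gives a map $\lambda$ that preserves the comultiplication and reverses the multiplication. So giving $\theta$ is the same as giving an \emph{anti-isomorphism} $\lambda:Q_1\to Q_2$, as in Ref.~\cite{LPR}.

In this section $U$ is always a representation of $A_1$, and $V$ a representation of $A_2$. We write $u_U$ and $v_V$ for the representations of $Q_1$ and $Q_2$ given by Lemma~\ref{lem:u}. Let $Q_2^{\mathrm{cop}}$ be $Q_2$ with the opposite comultiplication. Its representations are the adjoints of those of $Q_2$, with the same intertwiners.

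\begin{theorem}\label{thm:Goursat}
Let $A_1$ and $A_2$ be locally compact quantum groups. Then
\[
(K_1,L_1,K_2,L_2,\theta)\longmapsto N=L_1\glue{\theta}L_2
\]
is a bijection from the Goursat data onto the integrable coideals of $A_1\otimes A_2$. The normal pairs are recovered from $N$ by
\begin{equation}\label{eq:KL}
K_i=N\cap A_i,\quad L_1=[(\Id\otimes\omega)(N):\omega\in(A_2)_*],\quad L_2=[(\omega\otimes\Id)(N):\omega\in(A_1)_*].
\end{equation}
Moreover, for all $U$ and $V$,
\begin{equation}\label{eq:proj}
p^N_{U\times V}=h_{Q_2}\big(\theta(u_U)^*\times v_V\big).
\end{equation}
\end{theorem}

\begin{proof}
\setcounter{step}{0}
In Steps~1--4, $N$ is an integrable coideal of $A_1\otimes A_2$, and $K_i$ and $L_i$ are defined by \eqref{eq:KL}. Each $K_i$ is a coideal of $A_i$, and $\Hom_N=\Hom_{K_i}$ between representations of $A_i$.

\begin{step}
We show that $K_1$ is integrable, and that the elements $z\in N$ for which $(\Id\otimes h_2)(z^*z)$ is bounded are dense in $N$. The same then holds with the factors exchanged.

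Let $x\in N\cap\nn$, and let $a\coloneqq(\Id\otimes h_2)(x^*x)$, an element of the extended positive cone of $A_1$. By \eqref{eq:inv}, $a\otimes1$ is obtained by applying $h_2$ to the middle leg of $(\Id\otimes\Delta_2)(x^*x)$. By Lemma~\ref{lem:basic}(v), all slices over that leg lie in $N$. Hence $a\otimes1$ belongs to the extended positive cone of $N$, and the spectral projections
\[
e_n\coloneqq1_{[1/n,n]}(a)
\]
lie in $K_1$. Since $h_1(a)=h(x^*x)<\infty$, the element $a$ has no infinite part and $h_1(e_n)<\infty$. Since $\Id\otimes h_2$ is faithful, $x$ vanishes on the kernel of $a\otimes1$. Thus $xe_n\to x$ strongly, and
\[
(\Id\otimes h_2)\big((xe_n)^*(xe_n)\big)=e_nae_n\le n.
\]
This proves the density. The closure of the left ideal $K_1\cap\nn_1$ has the form $K_1g$ for a projection $g$, and $g$ dominates all the $e_n$. So $x(1-g)=0$ for every $x\in N\cap\nn$, and $g=1$.
\end{step}

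\begin{step}
We prove that $N$ is determined by the relative intertwiners between the two factors:
\begin{equation}\label{eq:gen}
N=[(UTV^*)_{\eta,\zeta}:T\in\Hom_N(V,U)],
\end{equation}
where $U$, $V$, $\eta$ and $\zeta$ are arbitrary. The inclusion $\supseteq$ holds by definition. For the other one, take $y,z\in N$ such that $(h_1\otimes\Id)(y^*y)$ and $(\Id\otimes h_2)(z^*z)$ are bounded, and put
\[
Y\coloneqq(\Lambda_1\otimes\Id)(y):\Hs_2\to\Hs_1\otimes\Hs_2,\qquad Z\coloneqq(\Id\otimes\Lambda_2)(z):\Hs_1\to\Hs_1\otimes\Hs_2.
\]
By \eqref{eq:inv}, the same constructions apply to $\Delta(y),\Delta(z)\in A_1\otimes A_2\otimes N$. They give operators with entries in $N$,
\begin{align*}
\tilde Y&\coloneqq(\Lambda_1\otimes\Id\otimes\Id)(\Delta(y))=(W_1\times W_2)\,Y\,W_2^*,\\
\tilde Z&\coloneqq(\Id\otimes\Lambda_2\otimes\Id)(\Delta(z))=(W_1\times W_2)\,Z\,W_1^*.
\end{align*}
The equalities are checked on slices by product functionals. One uses the first identity in \eqref{eq:W} in the factor where $\Lambda$ is applied, and the second identity in the other factor. It follows that $W_1Z^*YW_2^*=\tilde Z^*\tilde Y$, so $Z^*Y\in\Hom_N(W_2,W_1)$.

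Let $\eta_i\in\Hs_i$ be right bounded. The first leg of $\tilde Z$ lies in $A_1$ and commutes with $r_{\eta_1}$, while the second leg of $\tilde Y$ lies in $A_2$ and commutes with $r_{\eta_2}$. Using this and then \eqref{eq:rb}, we get
\begin{align*}
r_{\eta_1}\tilde Z^*\tilde Yr_{\eta_2}^*&=\big((1\otimes r_{\eta_2})\tilde Z\big)^*\big((r_{\eta_1}\otimes1)\tilde Y\big)\\
&=(1\otimes\eta_2^*\otimes1)\,\Delta(z^*y)\,(\eta_1\otimes1\otimes1).
\end{align*}
Taking entries, we see that the right-hand side of \eqref{eq:gen} contains $\ell_\omega(z^*y)$ for all $\omega$ in a total subset of $(A_1\otimes A_2)_*$. By Step~1, the products $z^*y$ span a dense subspace of $N$. Now \eqref{eq:gen} follows from \eqref{eq:Podles}.
\end{step}

\begin{step}
We show that $(K_i,L_i)$ is a normal pair. The slice of $UTV^*$ by $\omega\in(A_2)_*$ is $UT\omega(V^*)$. So \eqref{eq:gen}, its adjoint and \eqref{eq:nondeg} give
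\begin{equation}\label{eq:Lgen}
L_1=[U_{\eta,T\zeta}:T\in\Hom_N(V,U)],\qquad L_2=[V_{\zeta,T^*\eta}:T\in\Hom_N(V,U)].
\end{equation}
Let $T\in\Hom_N(V,U)$ and $T'\in\Hom_N(V',U')$. Since $A_1$ and $A_2$ commute,
\[
(UTV^*)_{13}(U'T'V'^*)_{23}=U_{13}U'_{23}\,(T\otimes T')\,(V'_{23}V_{13})^*,
\]
and therefore
\begin{equation}\label{eq:TT}
T\otimes T'\in\Hom_N(V'_{23}V_{13},\,U\times U').
\end{equation}
By \eqref{eq:Lgen} and \eqref{eq:TT}, $L_1$ is an algebra and is invariant under left translations. By \eqref{eq:KL}, it is self-adjoint and contains $K_1$. So it is an integrable coideal, and the range of $T$ lies in $\Hs_U^{L_1}$.

For $k\in K_1$, the element $1\otimes k$ commutes with $V$. Hence
\[
U(TT^*\otimes k)U^*=(UTV^*)(1\otimes k)(UTV^*)^*.
\]
The left-hand side has entries in $A_1$ and the right-hand side has entries in $N$. Thus $TT^*\in\Jd_U$ for the pair $(K_1,L_1)$. The ranges of $T$ and $TT^*$ have the same closure, so \eqref{eq:Lgen} implies condition (ii) of Theorem~\ref{thm:normal}. The pair $(K_2,L_2)$ is treated in the same way, using $T^*$.
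\end{step}

\begin{step}
We construct $\theta$ such that $\Hom_N(V,U)$ coincides with
\[
\Td_\theta(V,U)\coloneqq\{T\in p_U^{L_1}\Bd(\Hs_V,\Hs_U)p_V^{L_2}:\theta(u_U)\,T=T\,v_V^*\}.
\]
Let $T\in\Hom_N(V,U)$ be a partial isometry of finite rank. By Lemma~\ref{lem:u}(i), $TT^*$ commutes with $u_U$ and $T^*T$ commutes with $v_V$. So the range of $T$ carries the representations
\[
u^T\coloneqq u_UTT^*\ \text{ of }Q_1,\qquad v^T\coloneqq Tv_V^*T^*\ \text{ of }Q_2^{\mathrm{cop}}.
\]
We verify the three hypotheses of Theorem~\ref{thm:TK}(ii) for these two families.

First, let $a$ be an operator from the range of $T$ to that of $T'$. By Lemma~\ref{lem:u}(i), it intertwines $u^T$ and $u^{T'}$ if and only if $a\in\Hom_N(U,U')$. This is equivalent to $T'^*aT\in\Hom_N(V,V')$, which by the same lemma holds if and only if $a$ intertwines $v^T$ and $v^{T'}$.

Second, \eqref{eq:TT} and Lemma~\ref{lem:u}(ii) give $u^{T\otimes T'}=u^T\times u^{T'}$ and
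\[
v^{T\otimes T'}=(T\otimes T')\big((v_{V'})_{23}(v_V)_{13}\big)^*(T\otimes T')^*=v^T\times v^{T'}.
\]

Third, by \eqref{eq:Lgen} and Lemma~\ref{lem:u}(iii), any irreducible representation of $Q_1$ occurs in some $u_U$ within the closed range of some $T\in\Hom_N(V,U)$. By polar decomposition, we may take $T$ to be a partial isometry. If $q\le TT^*$ is the projection onto one copy of the representation, then $q\in\End_N(U)$, and this copy is $u^{qT}$. The argument for $Q_2$ is symmetric.

We obtain an isomorphism $\theta:Q_1\to Q_2^{\mathrm{cop}}$ with $\theta(u^T)=v^T$. In other words, the finite-rank partial isometries in $\Hom_N(V,U)$ belong to $\Td_\theta(V,U)$. A general $T\in\Hom_N(V,U)$ has a polar decomposition $T=|T^*|w$, where $|T^*|$ commutes with $u_U$. Moreover, $w=\sum_jq_jw$ for finite-rank projections $q_j\le ww^*$ commuting with $u_U$. Hence $\Hom_N(V,U)\subseteq\Td_\theta(V,U)$.

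Conversely, let $T_0\in\Td_\theta(V,U)$, and let $q$ be the projection onto an irreducible subrepresentation of $u_U$. By the third point above, and after composing with an intertwiner, there is a partial isometry $T\in\Hom_N(V',U)$ with $TT^*=q$. Then $T^*T_0$ intertwines $v_V$ and $v_{V'}$, so it lies in $\Hom_N(V,V')$. Thus $qT_0=T(T^*T_0)\in\Hom_N(V,U)$. Summing over a decomposition of $u_U$ gives $T_0\in\Hom_N(V,U)$.
\end{step}

\begin{step}
Now start from any Goursat datum, and put $\tilde N\coloneqq L_1\glue{\theta}L_2$. The maps $b_1$ and $b_2$ commute with left translations, so $\tilde N$ is a coideal. It contains $K_1\otimes K_2$, so it is integrable.

By slicing and \eqref{eq:nondeg}, the operator $UTV^*$ has entries in $L_1\otimes L_2$ if and only if $T=p_U^{L_1}Tp_V^{L_2}$. In that case \eqref{eq:u} gives
\[
b_1(UTV^*)=U\,\theta(u_U)T\,V^*,\qquad b_2(UTV^*)=U\,Tv_V^*\,V^*,
\]
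where the entries of $\theta(u_U)$ and $v_V$ are placed in the factor $Q_2$. Therefore
\begin{equation}\label{eq:HomGlue}
\Hom_{\tilde N}(V,U)=\Td_\theta(V,U).
\end{equation}
If the datum is the one constructed from $N$, then Step~4 and \eqref{eq:HomGlue} show that the right-hand side of \eqref{eq:gen} is the same for $N$ and for $\tilde N$. So $N=\tilde N$, which proves surjectivity.
\end{step}

\begin{step}
For injectivity, we recover an arbitrary datum from $\tilde N$. An element $x\otimes1$ lies in $\tilde N$ if and only if $x\in L_1$ and $\beta_1(x)=x\otimes1$. Hence $\tilde N\cap A_1=K_1$, and likewise $\tilde N\cap A_2=K_2$.

By Lemma~\ref{lem:u}(iii), both $\theta(u_{W_1})$ and $v_{W_2}^*$ contain every irreducible representation of $Q_2^{\mathrm{cop}}$. So the ranges of the operators $T\in\Td_\theta(W_2,W_1)$ are total in $\Hs_{W_1}^{L_1}$, and the ranges of their adjoints are total in $\Hs_{W_2}^{L_2}$. Apply \eqref{eq:Lgen} to $\tilde N$, and use \eqref{eq:HomGlue} and Lemma~\ref{lem:basic}(ii). We find that the slices of $\tilde N$, which lie in $L_i$, span a dense subspace of $L_i$. This is \eqref{eq:KL}.

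Thus $\tilde N$ determines the two normal pairs and their quotients. The relations $\theta(u_{W_1})T=Tv_{W_2}^*$, for $T\in\Hom_{\tilde N}(W_2,W_1)$, then determine $\theta(u_{W_1})$, and hence $\theta$.
\end{step}

\begin{step}
It remains to prove \eqref{eq:proj}. Let $\xi\in\Hs_U\otimes\Hs_V$. If the column $(U\times V)\xi$ has entries in $L_1\otimes L_2$, then multiplying by $V_{23}^*$ shows that $U_{13}\xi$ has entries in $L_1\otimes A_2$, and similarly for the other factor. It follows that $(U\times V)\xi$ has entries in $L_1\otimes L_2$ if and only if $\xi\in\Hs_U^{L_1}\otimes\Hs_V^{L_2}$. For such $\xi$, by \eqref{eq:u}, the maps $b_1$ and $b_2$ agree on this column if and only if
\[
\theta(u_U)_{13}(\xi\otimes1)=(v_V)_{23}(\xi\otimes1).
\]
So $\Hs^N_{U\times V}$ is the space of invariant vectors of the representation $\theta(u_U)^*\times v_V$ of $Q_2$.
\end{step}
\noindent The proof of Theorem~\ref{thm:Goursat} is complete.
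\end{proof}

\begin{remark}
If $A_1$ and $A_2$ are compact, Theorem~\ref{thm:Goursat} classifies all coideals of $A_1\otimes A_2$. For von Neumann algebras of discrete groups it is Goursat's Lemma, by Examples~\ref{ex:groups}(ii). The coideals of a quantum group are in bijection with those of its dual \cite[Theorem~3.9]{KS1}. Hence the Goursat data of the duals also classify all coideals of a product of two discrete quantum groups.
\end{remark}

\begin{example}\label{ex:sharp}
The analogous statement for all coideals of locally compact quantum groups is false. Consider the closed subgroup $H=\{(n,e^{in}):n\in\mathbb{Z}\}$ of $\mathbb{Z}\times\mathbb{T}$. The coideal of $H$-invariant functions consists of the functions $(n,z)\mapsto f(ze^{-in})$ with $f\in L^\infty(\mathbb{T})$. Formula \eqref{eq:KL} gives $K_1=K_2=\CC$, $L_1=\ell^\infty(\mathbb{Z})$ and $L_2=L^\infty(\mathbb{T})$. The two subquotients are thus $\mathbb{Z}$ and $\mathbb{T}$, which are not isomorphic.
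\end{example}

\subsection{Back to idempotent states}

By Theorem~\ref{thm:KK} and Lemma~\ref{lem:basic}(iii), an integrable coideal comes from an idempotent state if and only if it is invariant under $\sigma$. To decide this for $L_1\glue{\theta}L_2$ we need a commutation relation of a well-known kind for invariant weights; compare Ref.~\cite{Vaes}. We include a proof of the form that we use.

\begin{lemma}\label{lem:modular}
Let $(K,L)$ be a normal pair with quotient $(Q,\beta)$, and let $\tau^Q$ be the scaling group of $Q$. If $L$ is invariant under $\sigma$, then $\beta\circ\sigma_t=(\sigma_t\otimes\tau^Q_{-t})\circ\beta$.
\end{lemma}

\begin{proof}
Write $u\coloneqq u_W$ and $\beta_\mu\coloneqq(\Id\otimes\mu)\circ\beta$ for $\mu\in Q_*$. For normal states $\mu$ on $Q$ and $\omega$ on $A$, and for $0\le x\in L$, we have by \eqref{eq:inv} and \eqref{eq:quot1}
\[
h(\beta_\mu(x))=h\big((\Id\otimes\omega)(\Delta(\beta_\mu(x)))\big)=h\big((\Id\otimes\omega\circ\beta_\mu)(\Delta(x))\big)=h(x).
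\]
By the Kadison--Schwarz inequality and linearity, every $\beta_\mu$ preserves $L\cap\nn$. For $x\in L\cap\nn$, it follows from \eqref{eq:W}, \eqref{eq:quot1} and \eqref{eq:u} that
\[
W_{\eta,\Lambda(\beta_\mu(x))}=\beta_\mu(W_{\eta,\Lambda(x)})=W_{\eta,\mu(u)\Lambda(x)}.
\]
Hence $\Lambda(\beta_\mu(x))=\mu(u)\Lambda(x)$.

We now work on the closure of $\Lambda(L\cap\nn)$. Let $\Sigma$ be the closure of the map $\Lambda(x)\mapsto\Lambda(x^*)$, defined for $x\in L\cap\nn\cap\nn^*$, and let $\nabla\coloneqq\Sigma^*\Sigma$. Since $L$ is invariant under $\sigma$, we have $\nabla^{it}\Lambda(x)=\Lambda(\sigma_t(x))$. Put $\bar\mu(y)\coloneqq\overline{\mu(y^*)}$. Then $\beta_\mu(x)^*=\beta_{\bar\mu}(x^*)$, so
\begin{equation}\label{eq:Sigma}
\bar\mu(u)\,\Sigma\subseteq\Sigma\,\mu(u).
\end{equation}

Let $\mathcal{F}\subseteq Q_*$ be the span of the functionals dual to a Peter--Weyl basis of $\Pol(Q)$. It separates the points of $Q$ and is stable under $\mu\mapsto\bar\mu$ and $\mu\mapsto\mu\circ S^{\pm1}$. It is spanned by functionals $\mu$ for which $\mu\circ\tau^Q_t=r^{it}\mu$ and $\mu\circ S^2=r\mu$ for some $r>0$. Fix such a $\mu$. For $\nu\in\mathcal{F}$ we have $\nu(u)^*=(\bar\nu\circ S)(u)$, so taking adjoints in \eqref{eq:Sigma} gives
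\[
(\bar\nu\circ S)(u)\,\Sigma^*\subseteq\Sigma^*\,(\nu\circ S)(u).
\]
Choose $\nu=\bar\mu\circ S^{-1}$, so that $\bar\nu=\mu\circ S$. Together with \eqref{eq:Sigma}, this yields
\[
r\,\mu(u)\nabla\subseteq\Sigma^*\bar\mu(u)\Sigma\subseteq\nabla\mu(u).
\]
Therefore $\nabla^{it}\mu(u)=r^{it}\mu(u)\nabla^{it}$, that is, $\sigma_t\circ\beta_\mu=\beta_{\mu\circ\tau^Q_t}\circ\sigma_t$. As these functionals separate points, $(\sigma_t\otimes\Id)\circ\beta=(\Id\otimes\tau_t^Q)\circ\beta\circ\sigma_t$.
\end{proof}

\begin{theorem}\label{thm:idem}
Let $A_1$ and $A_2$ be locally compact quantum groups. The idempotent states $\phi$ of $A_1\otimes A_2$ are in bijection with the quintuples $(\psi_1,\phi_1,\psi_2,\phi_2,\lambda)$ such that:
\begin{enumerate}
\item[(i)] $\psi_i$ and $\phi_i$ are idempotent states of $A_i$, and $(K_i,L_i)\coloneqq(N_{\psi_i},N_{\phi_i})$ is a normal pair;
\item[(ii)] the quotients $Q_1$ and $Q_2$ are of Kac type;
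\item[(iii)] $\lambda:Q_1\to Q_2$ is an anti-isomorphism.
\end{enumerate}
The state $\phi$ has marginals $\psi_1$ and $\psi_2$, and it is determined by
\begin{equation}\label{eq:phi}
\phi(U\times V)=h_{Q_2}\big(\lambda(u_U)\times v_V\big).
\end{equation}
\end{theorem}

\begin{proof}
By Theorem~\ref{thm:Goursat}, we have to decide when $N=L_1\glue{\theta}L_2$ is invariant under $\sigma$. If it is, then so are $K_i$ and $L_i$, by \eqref{eq:KL}. This is condition (i), which we now assume.

Since $\theta$ reverses the comultiplication, $\theta\circ\tau^{Q_1}_{-t}=\tau^{Q_2}_t\circ\theta$. Lemma~\ref{lem:modular} then gives
\[
b_1\circ\sigma_t=(\sigma_t\otimes\tau^{Q_2}_{t})\circ b_1,\qquad b_2\circ\sigma_t=(\sigma_t\otimes\tau^{Q_2}_{-t})\circ b_2.
\]
Consequently,
\[
\sigma_t(L_1\glue{\theta}L_2)=L_1\glue{\theta_t}L_2,\qquad\text{where }\theta_t\coloneqq\tau^{Q_2}_{-2t}\circ\theta.
\]
By the injectivity in Theorem~\ref{thm:Goursat}, $N$ is invariant if and only if $\theta_t=\theta$ for all $t$. This means that $Q_2$, and hence $Q_1$, is of Kac type.

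In that case $\lambda=S\circ\theta$ and $\lambda(u_U)=\theta(u_U)^*$. So \eqref{eq:phi} follows from \eqref{eq:proj} and Lemma~\ref{lem:basic}(iv), and its case $U=W_1$, $V=W_2$ determines $\phi$. Finally, $\phi(U)=p_U^N=p_U^{K_1}=\psi_1(U)$, and likewise $\phi(V)=\psi_2(V)$.
\end{proof}

\begin{remark}
If $A_1$ and $A_2$ are compact, define linear maps $\Pi_i:\Pol(A_i)\to\Pol(Q_i)$ by $\Pi_1(U)=u_U$ and $\Pi_2(V)=v_V$ on irreducible representations. Then \eqref{eq:phi} reads
\[
\phi(x\otimes y)=h_{Q_2}\big(\lambda(\Pi_1(x))\,\Pi_2(y)\big).
\]
In finite dimensions condition (ii) is automatic, and this is the form of $\phi$ found in Ref.~\cite[Theorem~6.1]{LPR}. There the marginal $\psi_i$ is recorded by its group-like projection.
\end{remark}

\begin{examples}
(i) Let $Q$ be any compact quantum group. Take $A_1=Q$, $A_2=Q^{\mathrm{cop}}$, $K_i=\CC$, $L_i=A_i$ and $\theta=\Id$. This datum has quotient $Q$ and describes the diagonal \cite{KS1}. It gives an idempotent state exactly when $Q$ is of Kac type, in agreement with Ref.~\cite{FLS}. Hence Theorems~\ref{thm:Goursat} and~\ref{thm:idem} allow no further restriction on the quotients.

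(ii) Consider $SU_q(2)\times SU_{q'}(2)$ with $0<q,q'<1$. Each marginal of an idempotent state $\phi$ is either the Haar state or is supported on the maximal torus \cite{FST}. If $\psi_i$ is the Haar state, then $K_i=\CC$, and normality says that $p^{L_i}_{W_i}$ is an intertwiner. Thus $\Delta(L_i)\subseteq L_i\otimes L_i$ and $Q_i=L_i$. The scaling group moves the entries of every non-trivial irreducible representation, so the Kac condition forces $Q_i=\CC$. Therefore $\phi$ is either a product of two idempotent states or the Haar measure of a closed subgroup of $\mathbb{T}^2$.
\end{examples}

\section{Applications to renormalization trajectories}
\label{sec:flows}

\subsection{Convolution powers}

An \emph{equivariant automorphism} of a coideal is a $*$-automorphism that commutes with left translations. The next result is a form of the Kawada--It\^o theorem \cite{KI} for compact quantum groups. For the problem of extending that theorem see Ref.~\cite{FS0}. For finite quantum groups see McCarthy's ergodic theorem \cite{McC}, which builds on the spectral theory of positive maps \cite{EHK}.

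\begin{proposition}\label{prop:powers}
Let $\mu$ be a state of a compact quantum group $A$. There is a unique pair $(\phi,\alpha)$, consisting of an idempotent state $\phi$ and an equivariant automorphism $\alpha$ of $N_\phi$, such that
\begin{equation}\label{eq:asym}
\mu^{\star n}(x)-\varepsilon\big(\alpha^n(E_\phi(x))\big)\longrightarrow0\quad\text{for all }x\in\Pol(A).
\end{equation}
For each $x$ the convergence is exponentially fast. The powers $\mu^{\star n}$ converge pointwise if and only if $\alpha=\Id$.
\end{proposition}

\begin{proof}
For a finite-dimensional representation $U$ and $z\in\mathbb{T}$, let $P_U^z$ be the orthogonal projection onto $\ker(\mu(U)-z)$. Let $\Gamma\subseteq\mathbb{T}$ be the group generated by all $z$ for which some $P_U^z$ is non-zero, with the discrete topology. Put $A_2\coloneqq L^\infty(\hat\Gamma)$. Its irreducible representations are the characters $\chi_z$ with $z\in\Gamma$. Let $g\in\hat\Gamma$ be the inclusion of $\Gamma$ in $\mathbb{T}$, so that $\chi_z(g)=z$, and let $\delta_g$ be evaluation at $g$.

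By the mean ergodic theorem, the Ces\`aro means of the powers of $\mu\otimes\delta_g$ converge to an idempotent state $\omega$ of $A\otimes A_2$, and
\[
\omega(U\times\chi_{\bar z})=P_U^z.
\]
Apply Theorem~\ref{thm:idem} to $\omega$. Taking $U=\one$ shows that the second marginal is the Haar state, so $K_2=\CC$. If $P_U^z\ne0$, then $\chi_{\bar z}\in L_2$ by \eqref{eq:phi}. Hence $L_2=A_2$, and the quotient $Q_2$ is $A_2$ itself. As $A_2$ is commutative, $\lambda$ is an isomorphism, and \eqref{eq:phi} gives
\[
\lambda(u_U)=\sum_{z\in\Gamma}P_U^z\otimes\chi_z.
\]
Thus $\beta_1$ is an action of the compact group $\hat\Gamma$ on $L_1=N_{\phi_1}$ by equivariant automorphisms. Put $\phi\coloneqq\phi_1$, and let $\alpha$ be the action of $g$. By \eqref{eq:u}, the functional $\varepsilon\circ\alpha^n\circ E_\phi$ takes the value $\sum_zz^nP_U^z$ on $U$. The projections $P_U^z$ reduce the contraction $\mu(U)$, and on the complement of their ranges its spectral radius is less than $1$. This proves \eqref{eq:asym}, with exponential speed.

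Now let $(\phi,\alpha)$ be any pair as in the statement. Since $\alpha$ commutes with left translations, it preserves $h$ and the finite-dimensional spectral subspaces of $N_\phi$, and it is unitary on each of them. So $\varepsilon(\alpha^n(E_\phi(x)))$ is a finite linear combination of sequences $z^n$ with $|z|=1$. Such a combination tends to zero only if it vanishes for all $n\ge0$, and it converges only if it is constant. The terms $n=0$ and $n=1$ determine $\phi$ and $\alpha$, because a linear map $F$ on $\Pol(A)$ that commutes with left translations satisfies
\begin{equation}\label{eq:conv}
F=(\Id\otimes\varepsilon\circ F)\circ\Delta.
\end{equation}
Uniqueness and the convergence criterion follow.
\end{proof}

\subsection{Classification of limit cycles}

We return to the setting of Section~\ref{subsec:traj}, with $A_1=A$ and $A_2=A^{\mathrm{op}}$. By Theorem~\ref{thm:idem}, the admissible idempotent states are those whose Goursat datum has $K_1=\CC$. A \emph{cycle datum} is a pair $(\phi,\gamma)$, where $\phi$ is such a state and $\gamma$ is an equivariant automorphism of its coideal $L_2$ satisfying
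\begin{equation}\label{eq:gamma}
\beta_2\circ\gamma=(\gamma\otimes\Id)\circ\beta_2.
\end{equation}

\begin{theorem}\label{thm:cycles}
Let $A$ be a $C^*$-Hopf algebra of finite dimension $D$.
\begin{enumerate}
\item[(i)] For every on-site quantum channel there is a unique cycle datum $(\phi,\gamma)$ such that, for some $C>0$ and $0<r<1$,
\[
\big\|M_n-M[\varepsilon\circ(\Id\otimes\gamma^n)\circ E_\phi]\big\|\le Cr^n\quad\text{for all }n\ge2.
\]
Every cycle datum arises from some channel.
\item[(ii)] The period of the limit cycle is the order $d$ of $\gamma$, and $d$ divides $D$. In particular, $M_{Dn}$ always converges to the fixed point $M[\phi]$, and $M_n$ converges if and only if $\gamma=\Id$.
\item[(iii)] An integer $d$ is the period for some channel if and only if some normal pair in $A$ has as its quotient the algebra of functions on $\mathbb{Z}_d$.
\end{enumerate}
\end{theorem}

\begin{proof}
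\setcounter{step}{0}
Let $\phi$ be an admissible idempotent state, and put $N\coloneqq N_\phi=L_1\glue{\theta}L_2$.

\begin{step}
We show that the $*$-homomorphism $\pi\coloneqq\varepsilon\otimes\Id:N\to L_2$ is bijective. For $x\in N$ and $\omega\in A^*$,
\begin{equation}\label{eq:pi}
(\omega\otimes\Id)(x)=\pi\big((\ell_\omega\otimes\Id)(x)\big).
\end{equation}
So $\pi$ is onto, by \eqref{eq:KL}. The element $(\Id\otimes h)(x^*x)$ lies in $K_1=\CC$, by Lemma~\ref{lem:basic}(v). Applying $\varepsilon$ and $h$ to this scalar gives $h(\pi(x)^*\pi(x))=(h\otimes h)(x^*x)$. Hence $\pi$ is injective.
\end{step}

\begin{step}
The equivariant automorphisms of $N$ are exactly the restrictions of the maps $\Id\otimes\gamma$, where $(\phi,\gamma)$ is a cycle datum. Indeed, such a map preserves $L_1\glue{\theta}L_2$ by \eqref{eq:gamma}, and it is equivariant.

Conversely, let $\alpha$ be an equivariant automorphism of $N$. Then $\gamma\coloneqq\pi\circ\alpha\circ\pi^{-1}$ is an equivariant automorphism of $L_2$. By \eqref{eq:pi}, we have $(\omega\otimes\Id)(\alpha(x))=\gamma((\omega\otimes\Id)(x))$ for all $\omega$, so $\alpha=\Id\otimes\gamma$ on $N$. Applying $\varepsilon$ to the first leg of $b_2(x)=b_1(x)$ gives
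\[
\beta_2(\pi(x))=\big((f\otimes\Id)(x)\big)_{21},\qquad\text{where }f\coloneqq(\varepsilon\otimes\theta)\circ\beta_1.
\]
Replacing $x$ by $(\Id\otimes\gamma)(x)$ in this identity yields \eqref{eq:gamma}.
\end{step}

\begin{step}
We prove (i). Let $\mu$ be the admissible state of the channel, and let $(\phi,\alpha)$ be given by Proposition~\ref{prop:powers}. All powers of $\mu$ are admissible. So the sequence $\varepsilon(\alpha^n(E_\phi(x\otimes1)))$ converges to $h(x)$, and it is therefore constant. Its term $n=0$ shows that $\phi$ is admissible. Existence and uniqueness of the cycle datum now follow from \eqref{eq:Mn} and Step~2.

Given a cycle datum, put $\alpha\coloneqq\Id\otimes\gamma$ on $N$. The state $\mu\coloneqq\varepsilon\circ\alpha\circ E_\phi$ is admissible, and $E_\mu=\alpha\circ E_\phi$ by \eqref{eq:conv}. Hence $\mu^{\star n}=\varepsilon\circ\alpha^n\circ E_\phi$ for all $n\ge1$, and the datum arises from a channel. By \eqref{eq:conv} again, the period of this sequence is the order of $\alpha$, which is that of $\gamma$.
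\end{step}

\begin{step}
We prove (ii). The algebras $A$ and $A^{\mathrm{op}}$ have the same coideals, with the same equivariant automorphisms. Let $L$ be a coideal of $A$. Since $\tau$ is trivial, $L=N_\psi$ for an idempotent state $\psi$. By \eqref{eq:conv}, an equivariant automorphism $\gamma$ of $L$ is determined by the character $\varepsilon\circ\gamma$ of $L$. So these automorphisms form a finite group.

Suppose that $\gamma\neq\Id$, and put $\nu\coloneqq\varepsilon\circ\gamma\circ E_\psi$. For $x\in L$ we have $xE_\psi(\iota)=\varepsilon(x)E_\psi(\iota)$. Applying the character $\varepsilon\circ\gamma\neq\varepsilon$ gives $\nu(\iota)=0$. The character of the regular representation of the algebra $A^*$ is $\nu\mapsto D\,\nu(\iota)$. Using \eqref{eq:conv}, we obtain
\[
\Tr_L(\gamma)=\Tr_A(\gamma\circ E_\psi)=\Tr_A\big((\Id\otimes\nu)\circ\Delta\big)=D\,\nu(\iota)=0.
\]
Apply this to the powers of an automorphism of order $d$. It shows that $L$ is a multiple of the regular representation of $\mathbb{Z}_d$, so $d$ divides $\dim L$. Finally, $\dim L$ divides $D$, because a finite-dimensional Hopf algebra is free over each of its coideal subalgebras \cite{Skr}.
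\end{step}

\begin{step}
We prove (iii). By Step~4, an equivariant automorphism $\gamma$ of order $d$ of a coideal $L$ defines an action of $\mathbb{Z}_d$ in which all characters occur. This action is a quotient of the pair formed by its fixed-point algebra and $L$, and the pair is normal by Theorem~\ref{thm:normal}. So the condition is necessary.

Conversely, such a quotient provides an equivariant automorphism $\gamma$ of order $d$ of a coideal $L=N_\psi$. The idempotent state $\phi\coloneqq h\otimes\psi$ is admissible, with $L_2=L$ and $Q_2=\CC$. Hence $(\phi,\gamma)$ is a cycle datum, and it has period $d$.
\end{step}
\noindent This establishes all three parts of Theorem~\ref{thm:cycles}.
\end{proof}

\begin{example}
Let $G$ be a finite group. The equivariant automorphisms of the coideal $\CC H\subseteq\CC G$ are given by the one-dimensional characters of $H$. Those of $\CC^{G/H}\subseteq\CC^G$ are the right translations by the normalizer of $H$. In both cases the possible periods are exactly the orders of the elements of $G$. So the value $d=D$ is attained for cyclic groups. For $G=\mathbb{Z}_2$ one recovers the alternating trajectories seen in Ref.~\cite[Example~3.4]{LPR}.
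\end{example}

\begin{remark}
Repeatedly coarse-graining blocks of $b$ sites produces the subsequence $M_{b^k}$. By Theorem~\ref{thm:cycles}, it converges if and only if $b^k$ is eventually constant modulo $d$. For $b=2$ this means that $d$ is a power of two. For $b=D$ it holds for every channel.
\end{remark}

\appendix

\section{Proofs of Section~\ref{sec:prelim}}
\label{app}

\begin{proof}[Proof of Lemma~\ref{lem:basic}]
(i) The map $T\mapsto VTU^*$ is $\sigma$-weakly continuous, respects composition and adjoints, and sends an intertwiner $T$ to $T\otimes1$. In particular, $\End_N(U\oplus V)$ is a von Neumann algebra, which gives the claim on polar decompositions. The last assertion follows from
\[
(U'\times V)(T\otimes1)(U\times V)^*=(U'TU^*)_{13}.
\]

(ii) For $x\in N\cap\nn$, the column $(\Lambda\otimes\Id)(\Delta(x))$ has entries in $N$. So $\Lambda(x)\in\Hs_W^N$ by \eqref{eq:W}. If $\eta$ is right bounded and $\zeta\in\Hs$, then \eqref{eq:rb} gives
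\[
W_{r_\eta^*\zeta,\Lambda(x)}=(\zeta^*\otimes1)\Delta(x)(\eta\otimes1).
\]
By integrability and \eqref{eq:Podles}, these elements span a dense subspace of $N$.

(iii) For any coideal $P$, the von Neumann algebra $\{x\in A:\Delta(x)\in A\otimes P\}$ contains $P$ and has its left translates in $P$. It is therefore a coideal, and it equals $P$ by \eqref{eq:Podles}. By \eqref{eq:mod}, $P=\tau_{-t}(N)$ is a coideal and $\Delta(\sigma_t(N))\subseteq A\otimes P$. Hence $\sigma_t(N)\subseteq\tau_{-t}(N)$. Applying this inclusion to $\tau_{-t}(N)$ and $-t$ gives the reverse one.

(iv) The contractive idempotent $\phi(U)$ is an orthogonal projection, and $E_\phi(U_{\eta,\xi})=U_{\eta,\phi(U)\xi}$. So all the entries $U_{\eta,\xi}$ are fixed by $E_\phi$ if and only if $\phi(U)\xi=\xi$.

(v) By \eqref{eq:Podles}, the elements $(\ell_{\omega_1}\otimes\ell_{\omega_2})(x)$ with $x\in N$ span a dense subspace of $N$. The normal map $\ell_\omega\otimes\Id$ sends such an element to $(\ell_{\omega_1\star\omega}\otimes\ell_{\omega_2})(x)\in N$. The second factor is treated in the same way.
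\end{proof}

\end{document}
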